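\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rs}{R_{\rm scan}}

\title{Variable selection, pairwise swaps\\ and the minimax Hamming risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the pivotal variable selection problem, we give an explicit integral $\Phi$ such that the minimax expected Hamming risk lies between $0.476\,\Phi$ and $\Phi$. This holds for any two distributions, any dimension $d$ and any sparsity $s$, and we find the optimal constants for each pair $(d,s)$. It answers a question of Butucea, Mammen, Ndaoud and Tsybakov, whose characterization requires a monotone likelihood ratio and excludes the regime of exact recovery. We also determine the exact range of the minimax risk given the risk of the best separable selector. A refinement of $\Phi$ is asymptotically exact whenever the minimax risk tends to zero or to infinity, and its higher order versions converge to the risk in ratio, uniformly over all models. We apply these results to the Gaussian location model, where we obtain the exact asymptotics of the risk above the recovery threshold, and to group selection.
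\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_d$ be independent observations with values in a measurable space, where $X_j$ has distribution $P_{\eta_j}$. The probability measures $P_0,P_1$ are known and have densities $f_0,f_1$ with respect to a $\sigma$-finite measure $\mu$. The unknown vector $\eta$ belongs to the set $\Theta_d(s)$ of elements of $\{0,1\}^d$ with exactly $s$ ones, $1\le s<d$. We call $X_j$ \emph{relevant} if $\eta_j=1$ and \emph{null} otherwise. A \emph{selector} is a possibly randomized estimator of $\eta$ with values in $\{0,1\}^d$. Writing $|\tilde\eta-\eta|$ for the Hamming distance, we study the minimax Hamming risk and the minimax probability of wrong recovery,
\[
R=\inf_{\tilde\eta}\sup_{\eta\in\Theta_d(s)}\E_\eta|\tilde\eta-\eta|,
\qquad
W=\inf_{\tilde\eta}\sup_{\eta\in\Theta_d(s)}\Pb_\eta(\tilde\eta\ne\eta).
\]
Along a sequence of models, \emph{exact recovery} is possible if $R\to0$, and \emph{almost full recovery} is possible if $R/s\to0$. Throughout the paper,
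\[
n=d-s,\qquad g_0=nf_0,\qquad g_1=sf_1,\qquad \ell=g_1/g_0\in[0,\infty],\qquad \ell_j=\ell(X_j),
\]
and the points where both densities vanish are discarded. A selector is \emph{separable} if its $j$th component is a function of $X_j$ alone. The minimax separable selector compares $\ell_j$ with $1$, and its risk is
\[
\Psi=\Psi_{\rm sep}(d,s)=\int\min(g_0,g_1)\,d\mu .
\]

This \emph{pivotal selection problem} was studied by Butucea, Ndaoud, Stepanova and Tsybakov \cite{BNST}, who compared $\Psi$ with the minimax risk over vectors having at most $s$ ones. The work closest to the present one is that of Butucea, Mammen, Ndaoud and Tsybakov \cite{BMNT}. They proved that the Bayes selector for the uniform prior on $\Theta_d(s)$ is minimax. They also proved that the \emph{scan selector}, which picks the $s$ largest $\ell_j$, loses at most a factor $2$. Under the monotone likelihood ratio (MLR) property, and when the separable risk exceeds an absolute constant, they showed that $R$ is comparable to the separable risk. They left open the problem of finding an analogous characterization when exact recovery is possible \cite[end of Section 2]{BMNT}.

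The comparison of $R$ with $\Psi$ goes back to Hannan and Robbins \cite{HR}, who showed that the two risks per coordinate agree asymptotically. For the quadratic loss, see \cite{GR,HN,LH}. These results control a difference of risks, and they do not give the size of $R$ when it is small. Sharp recovery boundaries for light tail location models are obtained in \cite{GS,ACR}. For $s=1$ the problem is related to channel coding \cite{Gal,PPV}.

The risk turns out to be determined by adding one term under the minimum that defines $\Psi$. Set
\begin{equation}\label{eq:Phi}
\Phi=\int\min(g_0,g_1,h)\,d\mu,
\qquad
h(x)=\int\min\{g_0(x)g_1(y),\,g_1(x)g_0(y)\}\,\mu(dy).
\end{equation}
Since $s$ is known, an observation at $x$ is hard to classify only if its label can be swapped with the label of another observation. The function $h$ measures how often such a swap is available. Our main result is that, with no assumption on $d,s,P_0,P_1$,
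\[
0.476\,\Phi\le R\le\Phi .
\]

Section~\ref{sec:main} proves this result with the optimal constants for each $(d,s)$. It also gives the optimal comparisons of $R$ with the separable and scan risks, and approximations of $R$ with vanishing relative error. Section~\ref{sec:gauss} treats the Gaussian location model. Section~\ref{sec:group} extends the main bounds to composite classes and to grouped variables. The longer proofs are in the Appendix.

\section{Minimax risk for the pivotal selection problem}\label{sec:main}

We begin with the result that we improve. Here the MLR property means that the observations are real, that $f_0$ and $f_1$ have a common support, and that $f_1/f_0$ increases on it.

\begin{theorem}[{\cite[Theorem 8]{BMNT}}]\label{th:old}
Let $f_0,f_1$ be Lebesgue densities with the MLR property, and $2\le s\le(d+2)/3$. Suppose that $(s-1)f_1=nf_0$ at some point of the support, and that $(s-1)P_1(X\le t)=nP_0(X>t)\ge12$ for some $t$. Then
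\[
\tfrac1{20}\Psi_{\rm sep}(d-1,s-1)\le R\le\Psi_{\rm sep}(d,s).
\]
\end{theorem}

These assumptions force $\Psi\ge\Psi_{\rm sep}(d-1,s-1)\ge12$, see \cite[Proposition 7]{BMNT}. We will see that for small $\Psi$ the risk $R$ can have any order between $\Psi^2$ and $\Psi$. Thus no function of $\Psi$ alone describes it in the regime of exact recovery.

\subsection{Solution for erasure pairs and a comparison lemma}

Put the uniform prior on $\Theta_d(s)$, and let $p_j$ be the posterior probability that $\eta_j=1$. As in \cite{BMNT}, the Bayes selector with components $\ind(p_j>1/2)$ is permutation equivariant. Hence it has constant risk and is minimax. Let $q_i$ be the density of $(X_2,\dots,X_d)$ given $\eta_1=i$, and define
\[
F(a_0,a_1)=\int\min(a_0q_0,a_1q_1)\,d\mu^{\otimes(d-1)},\qquad a_0,a_1\ge0 .
\]
This function is non-decreasing and homogeneous of degree one. The Bayes risk is $d$ times the Bayes error for $\eta_1$, that is,
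\begin{equation}\label{eq:RF}
R=\int F(g_0(x),g_1(x))\,\mu(dx).
\end{equation}

We first solve a special case, which turns out to be extremal. For $\lambda_0\in[0,n]$ and $\lambda_1\in[0,s]$, the \emph{erasure pair} $\mathcal E(\lambda_0,\lambda_1)$ consists of the following measures on $\{0,*,1\}$:
\[
P_0=\Big(1-\frac{\lambda_0}n\Big)\delta_0+\frac{\lambda_0}n\delta_*,
\qquad
P_1=\Big(1-\frac{\lambda_1}s\Big)\delta_1+\frac{\lambda_1}s\delta_* .
\]
The numbers $B_0\sim{\rm Bin}(n,\lambda_0/n)$ and $B_1\sim{\rm Bin}(s,\lambda_1/s)$ of erased null and relevant observations are independent, and the data determine them. All arrangements of these labels on the erased positions are equally likely a posteriori. Therefore, for this pair,
\begin{equation}\label{eq:erasure}
R=m(\lambda_0,\lambda_1):=\E\min(B_0,B_1),\qquad
\Psi=\min(\lambda_0,\lambda_1),\qquad
\Phi=\min(\lambda_0,\lambda_1,\lambda_0\lambda_1).
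\end{equation}

The next lemma compares a general pair with an erasure pair by splitting off a component common to $P_0$ and $P_1$. This device is known as the blanket or clone decomposition in the analysis of privacy amplification by shuffling \cite{BBGN,FMT}. Poisson limits of the pair $(q_0,q_1)$ are studied in that context in \cite{Shv}. We will apply the lemma with a different common component for each $x$ in \eqref{eq:RF}.

\begin{lemma}\label{lem:comp}
Let $\lambda_0,\lambda_1\ge0$. If $\lambda_0M\le nP_0$ and $\lambda_1M\le sP_1$ for some probability measure $M$, then $F(\lambda_0,\lambda_1)\ge m(\lambda_0,\lambda_1)$.
\end{lemma}

\begin{proof}
There are probability measures $M_0,M_1$ such that $nP_0=(n-\lambda_0)M_0+\lambda_0M$ and $sP_1=(s-\lambda_1)M_1+\lambda_1M$. The Markov kernel $0\mapsto M_0$, $*\mapsto M$, $1\mapsto M_1$ maps $\mathcal E(\lambda_0,\lambda_1)$ to $(P_0,P_1)$. Applied to each coordinate, it maps the laws $q_0,q_1$ of the erasure pair to those of $(P_0,P_1)$. The value $F(\lambda_0,\lambda_1)$ is the smallest weighted sum of errors in testing $q_0$ against $q_1$, so a kernel cannot decrease it. For the erasure pair, only $x=*$ contributes to \eqref{eq:RF}, so this value equals $m(\lambda_0,\lambda_1)$ by \eqref{eq:erasure}.
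\end{proof}

With $I_0,I_1$ denoting the modified Bessel functions, set
\[
c_{d,s}=m(1,1),\qquad \tau(\lambda)=1-e^{-2\lambda}\big(I_0(2\lambda)+I_1(2\lambda)\big).
\]

\begin{lemma}\label{lem:m}
The function $m$ has the following properties.
\begin{itemize}
\item[(i)] If $\lambda_0,\lambda_1\le1$, then $m(\lambda_0,\lambda_1)\ge c_{d,s}\lambda_0\lambda_1$.
\item[(ii)] $m(\lambda_0,\lambda_1)\ge\lambda_0\lambda_1(1-\max(\lambda_0,\lambda_1))$.
\item[(iii)] $m(\lambda,\lambda)\ge\lambda\tau(\lambda)\ge\lambda-\sqrt{\lambda/\pi}$. Moreover, $m(\lambda,\lambda)\to\lambda\tau(\lambda)$ as $s,n\to\infty$, and $1-\tau(\lambda)\sim(\pi\lambda)^{-1/2}$ as $\lambda\to\infty$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. In particular, $\inf_{d,s}c_{d,s}=\tau(1)=0.4762\ldots$

\subsection{Optimal bounds in the general case}

The upper bound will be achieved by a modification of the scan selector. For $0\le t<\infty$ let $\psi(t)=\int\min(g_1,tg_0)\,d\mu$, so that $h=g_0\psi(\ell)$ on $\{\ell<\infty\}$. Define
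\[
T_-=\{0\}\cup\{t\in(0,1]:\psi(t)\ge t\},\qquad
T_+=\{t\in(1,\infty):\psi(t)\ge1\}\cup\{\infty\}.
\]
As $\psi(t)/t$ is non-increasing and $\psi$ is non-decreasing, $T_-$ is an initial segment and $T_+$ is a final segment of $[0,\infty]$. The function $\min(g_0,g_1,h)$ equals $g_1$ where $\ell\in T_-$, equals $g_0$ where $\ell\in T_+$, and equals $h$ elsewhere. The \emph{clipped scan selector} $\widehat\eta$ has the components
\[
\widehat\eta_j=
\begin{cases}
0&\text{if }\ell_j\in T_-,\\
1&\text{if }\ell_j\in T_+,\\
\ind\big(\#\{i\ne j:\ell_i\ge\ell_j\}<s\big)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{th:main}
For all $1\le s<d$ and all probability measures $P_0,P_1$,
\[
c_{d,s}\,\Phi\ \le\ R\ \le\ \sup_{\eta\in\Theta_d(s)}\E_\eta|\widehat\eta-\eta|\ \le\ \Phi,
\]
where $c_{d,s}>0.476$. For every $(d,s)$, each of the equalities $R=c_{d,s}\Phi$ and $R=\Phi$ holds for some pair $(P_0,P_1)$ with $\Phi>0$.
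\end{theorem}

\begin{proof}
\emph{Lower bound.} Fix $x$ with $h(x)>0$, so that $g_0(x),g_1(x)>0$, and consider the probability measure
\[
M_x(dy)=\frac{\min\{g_0(x)g_1(y),\,g_1(x)g_0(y)\}}{h(x)}\,\mu(dy).
\]
For $0<w\le h(x)$, it satisfies the assumption of Lemma~\ref{lem:comp} with $\lambda_0=w/g_1(x)$ and $\lambda_1=w/g_0(x)$. By homogeneity, and omitting the argument $x$,
\begin{equation}\label{eq:pointwise}
F(g_0,g_1)=\frac{g_0g_1}{w}\,F\Big(\frac w{g_1},\frac w{g_0}\Big)
\ge\frac{g_0g_1}{w}\,m\Big(\frac w{g_1},\frac w{g_0}\Big).
\end{equation}
Take $w=\min(g_0,g_1,h)$. Lemma~\ref{lem:m}(i) gives $F(g_0,g_1)\ge c_{d,s}w$, and \eqref{eq:RF} yields $R\ge c_{d,s}\Phi$.

\emph{Upper bound.} Let $S$ be the support of $\eta$. If $i\in S$ and at least $s$ other ratios are not smaller than $\ell_i$, then one of them is null. If $j\notin S$ and fewer than $s$ other ratios are not smaller than $\ell_j$, then some relevant ratio is below $\ell_j$. Hence
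\begin{align}
|\widehat\eta-\eta|\le{}&\sum_{i\in S}\ind\Big(\ell_i\in T_-\ \text{ or }\ \big[\ell_i\notin T_+,\ \ell_i\le\max_{j\notin S}\ell_j\big]\Big)\nonumber\\
&+\sum_{j\notin S}\ind\Big(\ell_j\in T_+\ \text{ or }\ \big[\ell_j\notin T_-,\ \ell_j>\min_{i\in S}\ell_i\big]\Big).\label{eq:loss}
\end{align}
Take expectations, conditioning each term on the value $x$ of its own observation. The resulting integrand is $g_1(x)$ if $\ell(x)\in T_-$, and $g_0(x)$ if $\ell(x)\in T_+$. Otherwise, by the union bound, it is at most
\[
g_1(x)\int_{\ell\ge\ell(x)}g_0\,d\mu+g_0(x)\int_{\ell<\ell(x)}g_1\,d\mu=h(x).
\]
So the right hand side of \eqref{eq:loss} has expectation at most $\Phi$.

\emph{Equality.} By \eqref{eq:erasure}, the pair $\mathcal E(1,1)$ has $\Phi=1$ and $R=c_{d,s}$. If $s\le n$, the pair $\mathcal E(n,\lambda)$ has $R=\Phi=\lambda$ for any $0<\lambda\le s$. The case $s>n$ is symmetric.
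\end{proof}

For $s=1$, the upper bound is close in spirit to the truncated union bounds of channel coding \cite{PPV}.

The constants cannot be improved by assuming MLR and Lebesgue densities. Indeed, replace the symbols $0,*,1$ of an erasure pair by the uniform laws on $(0,1)$, $(1,2)$, $(2,3)$, which does not change $R,\Psi,\Phi$. On the support of $f=f_0+f_1$, put $r_\varepsilon(x)=(1-\varepsilon)f_1(x)/f(x)+\varepsilon(1+x)/5$. The densities proportional to $(1-r_\varepsilon)f$ and $r_\varepsilon f$ have the MLR property and tend to $f_0,f_1$ in $L_1$ as $\varepsilon\to0$. Finally, $R,\Psi,\Phi$ are continuous for this convergence.

\subsection{Connection to the separable and scan selectors}

Since $h\ge\Psi\min(g_0,g_1)$, we have
\begin{equation}\label{eq:PhiPsi}
\min(\Psi,\Psi^2)\le\Phi\le\Psi .
\end{equation}
Thus the swap term matters only when $\Psi<1$. The next theorem describes all that $\Psi$ tells us about $R$.

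\begin{theorem}\label{th:range}
Let $1\le s<d$ and $0\le\lambda\le\min(s,n)$. As $(P_0,P_1)$ runs over the pairs with $\Psi=\lambda$, the set of values of $R$ is exactly the interval $[m(\lambda,\lambda),\lambda]$. In particular, for every pair,
\begin{equation}\label{eq:sqrt}
\Psi-\sqrt{\Psi/\pi}\ \le\ \Psi\,\tau(\Psi)\ \le\ R\ \le\ \Psi .
\end{equation}
Neither the function $\tau$ nor the constant $1/\sqrt\pi$ can be improved uniformly in $(d,s)$.
\end{theorem}

\begin{proof}
We may assume $\Psi>0$. By \eqref{eq:RF} and Lemma~\ref{lem:comp} with $dM=\min(g_0,g_1)\,d\mu/\Psi$,
\[
R\ge\Psi F(1,1)=F(\Psi,\Psi)\ge m(\Psi,\Psi).
\]
Also, $R\le\Phi\le\Psi$. Conversely, suppose by symmetry that $s\le n$. As $\lambda_0$ increases from $\lambda$ to $n$, the pair $\mathcal E(\lambda_0,\lambda)$ keeps $\Psi=\lambda$, while $R$ moves continuously from $m(\lambda,\lambda)$ to $\lambda$. The remaining claims follow from Lemma~\ref{lem:m}(iii).
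\end{proof}

Under the assumptions of Theorem~\ref{th:old} we have $\Psi\ge12$. So \eqref{eq:sqrt} replaces its lower bound $0.05\,\Psi_{\rm sep}(d-1,s-1)$ by $0.83\,\Psi_{\rm sep}(d,s)$.

Let $\Rs$ be the Hamming risk of the scan selector, with ties broken uniformly at random. The following proposition, proved in the Appendix, gives the optimal form of the factor $2$ in \cite[Theorem 4]{BMNT} and relates $R$ to $W$.

\begin{proposition}\label{prop:scan}
Let $N=\max(s,n)$. For all $P_0,P_1$,
\[
R\le\Rs\le\frac{2N}{N+1}\,R,\qquad 2W\le\Rs\le\frac{2W}{1-W}.
\]
The factor $2N/(N+1)$ is optimal for every $(d,s)$.
\end{proposition}

\begin{corollary}\label{cor:iff}
We have $c_{d,s}\Phi/(2+c_{d,s}\Phi)\le W\le\min(1,\Phi)$. Along any sequence of models, the conditions $R\to0$, $W\to0$ and $\Psi\to0$ are equivalent. Almost full recovery is possible if and only if $\Psi/s\to0$.
\end{corollary}

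\begin{proof}
Proposition~\ref{prop:scan} gives $R/(2+R)\le W\le R$. Combine this with Theorem~\ref{th:main} and \eqref{eq:PhiPsi}. For the last claim, note that $\Psi/s\le\min(1,\Psi)$, so that $c_{d,s}(\Psi/s)^2\le R/s\le\Psi/s$.
\end{proof}

We also note that the minimax selector itself is tractable, although \cite{BMNT} describes it as not being so. The posterior probabilities are ratios of polynomial coefficients:
\[
p_j=\frac{g_1(X_j)\,[z^{s-1}]\prod_{i\ne j}(g_0(X_i)+zg_1(X_i))}{[z^s]\prod_i(g_0(X_i)+zg_1(X_i))}.
\]
Forming the products over $i<j$ and over $i>j$ recursively, up to degree $s$, gives all the $p_j$ in $O(ds)$ arithmetic operations. Computations of this kind are standard for conditional Bernoulli laws \cite{CDL}.

\subsection{Asymptotically exact expressions for the risk}

Let $u_1,\dots,u_n$ be distributed as $\ell(X)$ under $P_0$, and let $v_1,\dots,v_s$ be distributed as $1/\ell(X)$ under $P_1$, all independent. These variables are a.s.\ finite. Denote by $e_j$ the $j$th elementary symmetric polynomial, with $e_0=1$ and with $e_j=0$ if $j$ exceeds the number of variables. For $k\ge1$ set
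\[
\rho_k(u;v)=\frac{\sum_{j=0}^{k-1}e_{j+1}(u)e_j(v)}{\sum_{j=0}^{k-1}e_j(u)e_j(v)},
\qquad
\begin{aligned}
U_k&=\rho_k(u_1,\dots,u_n;v_1,\dots,v_{s-1}),\\
V_k&=\rho_k(v_1,\dots,v_s;u_1,\dots,u_{n-1}),
\end{aligned}
\]
and
\begin{equation}\label{eq:Phik}
\Phi_k=\int_{\ell\le1}\E\min(g_1,U_kg_0)\,d\mu+\int_{\ell>1}\E\min(g_0,V_kg_1)\,d\mu .
\end{equation}
The case $k=1$ is the most useful one. Then $U_1=u_1+\dots+u_n$ and $V_1=v_1+\dots+v_s$ are sums of i.i.d.\ variables, and
\[
\Phi_1=\int_0^1\Big[n\,\Pb(t<u_1\le1)\,\Pb(U_1>t)+s\,\Pb(t<v_1<1)\,\Pb(V_1>t)\Big]dt .
\]

\begin{theorem}\label{th:sharp}
For all $1\le s<d$, all $P_0,P_1$ and all $k\ge1$, we have $R\le\Phi_{k+1}\le\Phi_k\le\Phi$ and
\[
R\ \ge\ \Big(1-\min\Big\{\Psi,\ \frac1{\sqrt{\pi\Psi}},\ \frac2{\sqrt k}\Big\}\Big)\,\Phi_k .
\]
In particular, $R=(1+o(1))\Phi_1$ along any sequence of models such that $R\to0$ or $R\to\infty$.
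\end{theorem}

The proof is in the Appendix. Thus $\Phi_1$ gives the risk with its exact constant in the whole regime of exact recovery. In the remaining window, where $\Psi$ is of order one, we do not obtain an asymptotically exact closed form. There, as everywhere else, the order $k=\lceil4/\varepsilon^2\rceil$ gives relative accuracy $\varepsilon$ regardless of $d,s,P_0,P_1$.

\section{Variable selection in the Gaussian location model}\label{sec:gauss}

Let $P_0=\mathcal N(0,1)$ and $P_1=\mathcal N(a,1)$ with $a>0$. To first order, exact recovery sets in at $a=\sqrt{2\log n}+\sqrt{2\log s}$, see \cite{BNST,GS}. We now find the size of the risk above this threshold. Let $Q$ be the standard normal tail function, and define $b$ by $nQ(b)=1$.

\begin{theorem}\label{th:gauss}
Let $d\to\infty$ and $1\le s\le d/2$. Assume that
\[
\frac{\sqrt{2\log n}}a\to\alpha,\qquad\frac{\sqrt{2\log s}}a\to\beta,\qquad\alpha+\beta<1 .
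\]
Then $\Rs\sim2W$, and the following holds.
\begin{itemize}
\item[(i)] If $\alpha\le1/2$, then
\[
R\sim\Rs\sim2sn\,Q\big(a/\sqrt2\big)\,Q\big(\sqrt2\,b-a/\sqrt2\big).
\]
\item[(ii)] If $\alpha>1/2$, then
\[
W\sim\Gamma(2-1/\alpha)\,s\,Q(a-b),\qquad
R\sim\frac{\Gamma(1-\alpha)^{1/\alpha-1}}{\Gamma(1+\alpha)}\,W .
\]
\end{itemize}
\end{theorem}

The proof is in the Appendix. The theorem exhibits a second phase transition, at $a=2\sqrt{2\log n}$. From this point on, the scan selector is asymptotically minimax. Below it, $\Rs/R$ tends to $2\Gamma(1+\alpha)\Gamma(1-\alpha)^{1-1/\alpha}$. This limit approaches $1$ as $\alpha\downarrow1/2$, is about $1.2$ at $\alpha=3/4$, and approaches $2$ as $\alpha\uparrow1$.

For example, let $s=d^{\kappa+o(1)}$ and $a^2=2r\log d$ with $\sqrt r>1+\sqrt\kappa$. Then
\[
R=\begin{cases}d^{\kappa-(\sqrt r-1)^2+o(1)},&r\le4,\\ d^{1+\kappa-r/2+o(1)},&r\ge4,\end{cases}
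\qquad\text{whereas}\qquad
\Psi=d^{1-(r+1-\kappa)^2/(4r)+o(1)} .
\]
So separable selectors are suboptimal by a power of $d$ throughout this range. For $s=1$, the two exponents of $R$ are the classical error exponents of orthogonal signals \cite[Chapter 8]{Gal}; see also \cite{CPMB}. The constant for $R$ in (ii) comes from the stable limit of the partition function in the random energy model \cite{BKL}.

\section{Composite classes and grouped variable selection}\label{sec:group}

Keep a reference pair $(P_0,P_1)$, together with its quantities $\ell,R,\Psi,\Phi$. Let $\mathcal P_1\ni P_1$ be a class of laws under which $\ell(X)$ is stochastically at least as large as under $P_1$. Let $\mathcal P_0\ni P_0$ be a class of laws under which it is stochastically at most as large as under $P_0$. One-sided alternatives in MLR families are of this form. Denote by $\bar R$ the minimax Hamming risk over $\Theta_d(s)$ when each of the independent observations $X_j$ may have any law in $\mathcal P_{\eta_j}$.

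\begin{corollary}\label{cor:composite}
We have $\max\{c_{d,s}\Phi,\ \Psi-\sqrt{\Psi/\pi}\}\le\bar R\le\Phi$.
\end{corollary}

\begin{proof}
The lower bounds follow from $\bar R\ge R$. The right hand side of \eqref{eq:loss} is non-increasing in each relevant ratio and non-decreasing in each null ratio. Its expectation is therefore largest under $(P_0,P_1)$, where it is at most $\Phi$.
\end{proof}

Consider now the group model $Y_j=\theta_j+\sigma\xi_j$, $j=1,\dots,d$, where the $\xi_j$ are independent standard normal vectors in $\mathbb R^k$. Exactly $s$ of the vectors $\theta_j$ satisfy $\|\theta_j\|\ge a$, and the others are zero. By \cite[Lemma 1]{BMNT}, the minimax risk is unchanged if one allows only randomized selectors based on $X_j=\|Y_j\|^2/\sigma^2$.

Take $P_0=\chi^2_k$, and let $P_1$ be the non-central $\chi^2_k$ law with mean $k+a^2/\sigma^2$. Then $\ell$ is increasing, and $X_j$ is stochastically increasing in $\|\theta_j\|$. Hence Corollary~\ref{cor:composite} determines the minimax risk of group selection to within a factor $2.1$ for all $d,s,k,a$. In particular, exact recovery is possible if and only if
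\[
\Psi=\inf_t\big\{sP_1(X\le t)+nP_0(X>t)\big\}\to0,
\]
and almost full recovery is possible if and only if $\Psi/s\to0$. By comparison, the necessary and the sufficient conditions on $a^2$ in \cite[Theorems 11 and 12]{BMNT} differ by a constant factor.

\appendix
\section{Proofs for Section \ref{sec:main}}

\noindent\textbf{Proof of Lemma \ref{lem:m}.}
(i) Take ${\rm Bin}(n,1/n)$ items of one type and, independently, ${\rm Bin}(s,1/s)$ items of another type. Form as many disjoint pairs of different types as possible. Their expected number is $c_{d,s}$. Retain the items independently, with probabilities $\lambda_0$ and $\lambda_1$ according to their type. The retained counts are distributed as $(B_0,B_1)$, and each pair survives with probability $\lambda_0\lambda_1$.

(ii) We may assume $\lambda_0,\lambda_1\le1$. Use $m\ge\Pb(B_0\ge1)\Pb(B_1\ge1)$ and $\Pb(B_i\ge1)\ge1-e^{-\lambda_i}\ge\lambda_i(1-\lambda_i/2)$.

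(iii) A concave function $w$ on the non-negative integers satisfies $w(j)\le w(0)+j(w(1)-w(0))$. So its mean under a Poisson law is at most its mean under the Bernoulli law with the same expectation. Replacing the Bernoulli summands of $B_0,B_1$ one at a time gives $m(\lambda,\lambda)\ge\E\min(A,B)$, where $A,B$ are independent Poisson variables with mean $\lambda$. Equality holds in the limit $s,n\to\infty$, by Poisson convergence and boundedness of the second moments. Next,
\begin{align*}
\E\min(A,B)&=\E[A\ind(A\le B)]+\E[B\ind(B<A)]\\
&=\lambda\Pb(A+1\le B)+\lambda\Pb(B+1<A)=\lambda\big[1-\Pb(A-B\in\{0,1\})\big].
\end{align*}
By Fourier inversion and the substitution $y=\sin(\theta/2)$,
\[
\Pb(A-B\in\{0,1\})=\frac1\pi\int_0^\pi(1+\cos\theta)e^{-2\lambda(1-\cos\theta)}d\theta
=\frac4\pi\int_0^1\sqrt{1-y^2}\,e^{-4\lambda y^2}dy .
\]
The middle expression equals $1-\tau(\lambda)$. The last one is at most $(\pi\lambda)^{-1/2}$, and is equivalent to it as $\lambda\to\infty$. \qed

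\medskip
\noindent\textbf{Proof of Proposition \ref{prop:scan}.}
The posterior probability of a support $S$ is proportional to $\prod_{j\in S}g_1(X_j)\prod_{j\notin S}g_0(X_j)$. Exchanging two indices shows that $\ell_i\ge\ell_j$ implies $p_i\ge p_j$, and that the scan selector is a posterior mode. Its probability of error does not depend on $\eta$, so this probability equals $W$, as in \cite[Theorem 5]{BMNT}.

Number the observations so that the scan selects $1,\dots,s$ and $p_1\ge\dots\ge p_d$. As $\sum_jp_j=s$, its posterior risk is $2\delta$, where $\delta=\sum_{j\le s}(1-p_j)=\sum_{j>s}p_j$. The posterior risk of the Bayes selector is $\sum_j\min(p_j,1-p_j)$.

If $p_{s+1}\le1/2$, the terms of this sum with $j>s$ add up to $\delta$. For $j\le s$ we have $1-p_j\le\delta\le np_j$, so the remaining terms add up to at least $\delta/n$. If $p_{s+1}>1/2$, the terms with $j\le s$ add up to $\delta$. For $j>s$ we have $p_j\le\delta\le s(1-p_j)$, so the remaining terms add up to at least $\delta/s$. In both cases the sum is at least $\delta(1+1/N)$, which proves the first claim. To see that the factor is optimal, let $s\le n$. The pair $\mathcal E(n,\lambda)$ has $R=\lambda$ and $\Rs=\E[2nB_1/(n+B_1)]\sim2n\lambda/(n+1)$ as $\lambda\to0$. The case $s>n$ is symmetric.

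Let $J$ be the number of relevant observations missed by the scan, so that $\Rs=2\E J$ and $W=\Pb(J\ge1)$. The second claim follows once we show that
\begin{equation}\label{eq:geom}
\Pb(J\ge k+1)\le W\,\Pb(J\ge k),\qquad 1\le k<\min(s,n).
\end{equation}
Let $H$ be the c.d.f.\ of $\ell(X)$ under $(P_0+P_1)/2$, and let $\zeta_j$ be independent uniform variables on $[0,1]$. The scan can be realized by ranking the scores $(1-\zeta_j)H(\ell_j-)+\zeta_jH(\ell_j)$, whose laws have no atoms. Then $J\ge k$ if and only if the $k$th smallest relevant score is below the $k$th largest null score.

Condition on the smallest relevant score $z_1$ and on the largest null score $z_0$. The event $J\ge k+1$ requires $z_1<z_0$, which has probability $W$. Up to their order, the other scores form two independent i.i.d.\ samples of sizes $s-1$ and $n-1$, conditioned to lie above $z_1$ and below $z_0$, respectively. The event also requires the $k$th smallest element of the first sample to be below the $k$th largest element of the second. This becomes more likely if we remove the conditioning, and again more likely if we add one element to each sample. This proves \eqref{eq:geom}. \qed

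\medskip
\noindent\textbf{Proof of Theorem \ref{th:sharp}.}
We treat the integral over $\{\ell\le1\}$ in \eqref{eq:Phik}. The same arguments apply to the other integral, with the two classes exchanged. Write $u=(u_1,\dots,u_n)$, $v=(v_1,\dots,v_{s-1})$ and
\[
D_0=\sum_{j\ge0}e_j(u)e_j(v),\qquad D_1=\sum_{j\ge0}e_{j+1}(u)e_j(v),\qquad U_\infty=D_1/D_0 .
\]

\emph{Step 1: an exact formula.} We compute the ratio $q_0/q_1$, which also underlies the argument of \cite[Section 3]{GR}. Up to the same normalizing constant
$\binom{d-1}{s-1}s^{s-1}n^n=\binom{d-1}{s}s^sn^{n-1}$,
the densities $q_1$ and $q_0$ are the sums of
\[
\prod_{i\in S'}g_1(X_i)\prod_{i\in\{2,\dots,d\}\setminus S'}g_0(X_i)
\]
over the sets $S'\subseteq\{2,\dots,d\}$ of size $s-1$ and $s$, respectively. Generate the data from $q_1$ by first drawing a uniform support $S$ of size $s-1$. Identify $u$ with $(\ell_i)_{i\notin S}$ and $v$ with $(1/\ell_i)_{i\in S}$. Divide both sums by the term $S'=S$, which is a.s.\ positive, and group the sets $S'$ according to $j=|S\setminus S'|$. This gives $q_0/q_1=U_\infty$, and hence
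\begin{equation}\label{eq:exact}
F(g_0,g_1)=\E\min(g_1,U_\infty g_0).
\end{equation}

\emph{Step 2: upper bounds.} The variable $U_k$ is a weighted average of the ratios $e_{j+1}(u)/e_j(u)$ over those $j<k$ for which the weight $e_j(u)e_j(v)$ is positive. By Newton's inequalities, these ratios are non-increasing in $j$. Thus $U_\infty\le U_{k+1}\le U_k$, and \eqref{eq:RF} and \eqref{eq:exact} give $R\le\Phi_{k+1}\le\Phi_k$. Moreover,
\begin{equation}\label{eq:subadd}
\E\min(g_1,U_1g_0)\le\min\{g_1,\ n\E\min(g_1,u_1g_0)\}=\min(g_1,h),
\end{equation}
so that $\Phi_1\le\Phi$.

\emph{Step 3: lower bounds in terms of $\Psi$.} We have $e_{j+1}(v)\le e_1(v)e_j(v)$, and so $D_0\le1+e_1(v)D_1$. Also $D_1\ge U_1$. Let $0\le t\le1$ and $w=\min(t,U_1)$. Then
\[
U_\infty\ge\frac{D_1}{1+e_1(v)D_1}\ge\frac{w}{1+e_1(v)w}\ge\frac{w}{1+e_1(v)} .
\]
The last quantity is at most $t$. Therefore
\[
\min(t,U_\infty)\ge\min(t,U_1)\Big(1-\sum_{i<s}\min(v_i,1)\Big).
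\]
The two factors are independent, and $s\E\min(v_1,1)=\Psi$. Taking $t=\ell(x)$ and integrating against $g_0$ yields $R\ge(1-\Psi)\Phi_k$. The bound $R\ge(1-(\pi\Psi)^{-1/2})\Phi_k$ follows from \eqref{eq:sqrt} and $\Phi_k\le\Psi$.

\emph{Step 4: the uniform bound.} In the setting of Step 1, draw $S'$ from the posterior law of $S$, independently of $S$ given the data. Given $S$ and the data, $|S\setminus S'|$ equals $j$ with probability $e_j(u)e_j(v)/D_0$. Let $\omega$ be the conditional probability that $|S\setminus S'|\ge k$. Dropping the terms $j\ge k$ from $D_1$ gives $U_\infty\ge(1-\omega)U_k$. Hence
\[
\min(g_1,U_kg_0)-\min(g_1,U_\infty g_0)\le\omega g_1 .
\]
Let $\widehat S=\{i\ge2:\ell_i>1\}$. We have $2|S\setminus S'|\le|S\triangle\widehat S|+|S'\triangle\widehat S|$, and the two terms on the right have the same law. Given $S$, the first one is a sum of independent Bernoulli variables with total mean at most $\Psi$. A union bound over $k$-tuples gives
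\[
\E\omega\le2\Pb(|S\triangle\widehat S|\ge k)\le2\Psi^k/k! .
\]
Adding the contributions of $\{\ell\le1\}$ and $\{\ell>1\}$, we obtain $\Phi_k-R\le2\Psi^{k+1}/k!$.

By Step 3, it remains to consider $k>4$ and $2/\sqrt k<\Psi<k/(4\pi)$. Then $\Psi^k/k!\le(e\Psi/k)^k\le4^{-k}$. Theorem~\ref{th:main} and \eqref{eq:PhiPsi} give $\Phi_k\ge R\ge0.47\,\Psi\min(1,\Psi)\ge0.94\,\Psi/\sqrt k$. Consequently,
\[
1-R/\Phi_k\le2.2\sqrt k\,4^{-k}\le2/\sqrt k .
\]
The last assertion of the theorem holds because $R\to0$ implies $\Psi\to0$, and $R\to\infty$ implies $\Psi\to\infty$. \qed

\section{Proofs for Section \ref{sec:gauss}}

\noindent\textbf{Proof of Theorem \ref{th:gauss}.}
Let $\varphi$ be the standard normal density. We use the standard facts that $Q(z)\le\varphi(z)/z$ for $z>0$, with equivalence as $z\to\infty$, and that $\varphi(z)/Q(z)\le z_++1$ for all $z$. The last one implies that, for $w\ge0$,
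\begin{equation}\label{eq:tail}
Q(z-w)\le Q(z)e^{(z_++1)w},\qquad Q(z+w)\ge Q(z)e^{-(z_++w+1)w}.
\end{equation}
We have $a\to\infty$, $b/a\to\alpha$ and $n\varphi(b)\sim b$. Also $\beta\le\alpha$, and hence $\beta<1/2$. For $\alpha<\gamma<1-\beta$ we have $\Psi\le nQ(\gamma a)+sQ((1-\gamma)a)\to0$. Thus $\Rs\sim2W$ by Proposition~\ref{prop:scan}, and $R\sim\Phi_1$ by Theorem~\ref{th:sharp}.

\emph{Preliminary estimates.} Let $X\sim P_1$ and $Y\sim P_0$ be independent. For real $c$ put $z(c)=\sqrt2\,c-a/\sqrt2$ and
\begin{gather*}
H_-(c)=sn\Pb(c<X<Y),\qquad H_+(c)=sn\Pb(X<Y,\ Y>c),\\
G(c)=sn\,Q(a/\sqrt2)\,Q(z(c)).
\end{gather*}
In this model $h(x)=sn[\varphi(x-a)Q(x)+\varphi(x)Q(a-x)]$. We have
\begin{equation}\label{eq:H}
\int_c^\infty h(x)\,dx=H_-(c)+H_+(c),\qquad H_+(b)-H_-(b)=sQ(a-b).
\end{equation}
The variable $\Delta=Y-X$ is independent of $X+Y$, and so
\[
\frac{H_\pm(c)}{G(c)}=\E\bigg[\frac{Q(z(c)\mp\Delta/\sqrt2)}{Q(z(c))}\ \bigg|\ \Delta>0\bigg].
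\]
Given $\Delta>0$, the density of $\Delta$ is proportional to $e^{-a\delta/2-\delta^2/4}$. So $\Delta$ is then stochastically smaller than an exponential variable with mean $2/a$. If $c/a\to\gamma<1$, then $\sqrt2(z(c)_++1)/a\to(2\gamma-1)_+<1$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:HG}
H_-(c)\le H_+(c)\le\frac{(1+o(1))\,G(c)}{1-(2\gamma-1)_+},
\qquad
H_\pm(c)\sim G(c)\quad\text{if }\gamma\le1/2 .
\end{equation}

\emph{Proof of (i).} A relevant observation missed by the scan either lies below $b$, or lies above $b$ and below some null observation. By \eqref{eq:H} and \eqref{eq:HG},
\[
R\le\Rs\le2sQ(a-b)+2H_-(b)=2H_+(b)\sim2G(b).
\]
For the lower bound, take $w=h$ in \eqref{eq:pointwise} and use Lemma~\ref{lem:m}(ii). This gives $F(g_0,g_1)\ge h(1-K)$, where $K=h/\min(g_0,g_1)$. For $0<x<a$,
\[
K(x)\le\max\{n\varphi(x),\,s\varphi(a-x)\}\Big(\frac1x+\frac1{a-x}\Big).
\]
Let $c_2=\gamma_2a$ with $1/2<\gamma_2<1-\beta$. If $\alpha<1/2$, let $c_1=\gamma_1a$ with $\alpha<\gamma_1<1/2$. If $\alpha=1/2$, let $c_1=b+t_d/a$, where $t_d\to\infty$ so slowly that $t_d(|z(b)|+1)=o(a)$. In both cases $n\varphi(c_1)=o(a)$ and $s\varphi(a-c_2)\to0$. Hence $K\to0$ uniformly on $[c_1,c_2]$.

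Next, $G(c_1)\sim G(b)$. For $\alpha<1/2$ this holds because $z(c_1)$ and $z(b)$ tend to $-\infty$, and for $\alpha=1/2$ it follows from \eqref{eq:tail}. Also $G(c_2)=o(G(b))$, since $z(b)_+=o(a)$ while $z(c_2)/a$ is a positive constant. Therefore \eqref{eq:RF}, \eqref{eq:H} and \eqref{eq:HG} give
\[
R\ge(1-o(1))\int_{c_1}^{c_2}h(x)\,dx\sim2G(b).
\]

\emph{Proof of (ii).} Put $\varrho=sQ(a-b)$, which tends to $0$ since $\beta<1-\alpha$. Locally uniformly in $t\in\mathbb R$,
\begin{equation}\label{eq:local}
\begin{gathered}
nQ(b+t/a)\to e^{-\alpha t},\qquad sQ(a-b-t/a)\sim\varrho\,e^{(1-\alpha)t},\\
g_1(b+t/a)/a\sim(1-\alpha)\varrho\,e^{(1-\alpha)t}.
\end{gathered}
\end{equation}
Fix $A>0$ and let $c=b+A/a$. The identity $\varphi(a/\sqrt2)\varphi(z(c))=\varphi(c)\varphi(a-c)$ gives
\[
G(c)\sim\frac{2\alpha(1-\alpha)}{2\alpha-1}\,sn\,Q(c)Q(a-c)\sim\frac{2\alpha(1-\alpha)}{2\alpha-1}\,\varrho\,e^{-(2\alpha-1)A}.
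\]
Together with \eqref{eq:H}, \eqref{eq:HG} and \eqref{eq:local}, this shows that
\begin{equation}\label{eq:negl}
\lim_{A\to\infty}\limsup_{d\to\infty}\frac1\varrho\bigg[\int_{-\infty}^{b-A/a}g_1(x)\,dx+\int_{b+A/a}^\infty h(x)\,dx\bigg]=0 .
\end{equation}

By \eqref{eq:subadd} and its counterpart on $\{\ell>1\}$, the integrand of $\Phi_1$ in \eqref{eq:Phik} is everywhere at most $\min(g_1,h)$. In view of \eqref{eq:negl}, it suffices to evaluate it at $x=b+t/a$ with $|t|\le A$. We have $\ell(x)\le1$ if and only if $x\le x_*:=a/2+a^{-1}\log(n/s)$, and $x_*/a\to(1+\alpha^2-\beta^2)/2>\alpha$. So, for large $d$, the integrand at these points equals
\[
g_1(b+t/a)\,\E\min(1,e^{-t}Z_n),\qquad Z_n=\sum_{j=1}^ne^{a(Y_j-b)},
\]
where the $Y_j$ are independent standard normal variables. For $\theta>0$,
\[
n\E\big[1-\exp(-\theta e^{a(Y_1-b)})\big]=\int_0^\infty\theta e^{-\theta y}\,nQ(b+a^{-1}\log y)\,dy\to\Gamma(1-\alpha)\theta^\alpha .
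\]
Here dominated convergence applies because $nQ(b+a^{-1}\log y)\le\max(1,y^{-(b+1)/a})$ by \eqref{eq:tail}. Thus $Z_n$ converges in law to the positive stable variable $Z$ with $\E e^{-\theta Z}=\exp(-\Gamma(1-\alpha)\theta^\alpha)$. Its moments of order $0<p<\alpha$ are $\E Z^p=\Gamma(1-\alpha)^{p/\alpha}\Gamma(1-p/\alpha)/\Gamma(1-p)$. Letting $d\to\infty$ and then $A\to\infty$, we obtain
\[
\frac{\Phi_1}\varrho\to(1-\alpha)\,\E\int_{\mathbb R}e^{(1-\alpha)t}\min(1,e^{-t}Z)\,dt
=\frac{\E Z^{1-\alpha}}\alpha
=\frac{\Gamma(1-\alpha)^{1/\alpha-1}\,\Gamma(2-1/\alpha)}{\Gamma(1+\alpha)} .
\]

Finally, let $\xi_n=a(\max_jY_j-b)$. By \eqref{eq:local}, $\xi_n$ converges in law to $\xi$ with $\Pb(\xi\le t)=\exp(-e^{-\alpha t})$. As $W$ is the error probability of the scan,
\[
W=\E\big[1-(1-Q(a-b-\xi_n/a))^s\big].
\]
On $\{|\xi_n|\le A\}$, the expression in brackets is uniformly equivalent to $\varrho e^{(1-\alpha)\xi_n}$. The events $\{\xi_n<-A\}$ and $\{\xi_n>A\}$ contribute at most $sQ(a-b+A/a)$ and $H_+(b+A/a)$, and both terms are covered by \eqref{eq:negl}. Hence $W/\varrho\to\E e^{(1-\alpha)\xi}=\Gamma(2-1/\alpha)$. Since $R\sim\Phi_1$, this proves (ii). \qed

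\end{document}
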